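\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\us}{\underline{u}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Selection with tied and degenerate wells]
{Vanishing discount and viscosity selection problems with tied and degenerate wells}
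\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hamilton--Jacobi equations with viscosity $\ep$ and discount $\ep^\alpha$.
For the periodically forced Burgers equation, we show that the vanishing viscosity problem of Jauslin, Kreiss and Moser has a positive answer, at every momentum, outside a set of smooth forcings of infinite codimension.
With any discount $\ep^\alpha$, the limit exists for every real analytic forcing.
In all dimensions, we reduce the discounted problem to finitely many local ergodic constants.
This gives convergence for every $\alpha$ when the Aubry set consists of finitely many hyperbolic orbits, ties included, and the sharp regularity exponent $2\alpha$ for mechanical Hamiltonians.
It also gives the critical scaling and the limit for analytic potentials with arbitrarily degenerate wells.
\end{abstract}

\maketitle

\section{Introduction}

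We ask which solution of the cell problem is selected by a small discount and a small viscosity when the wells are tied or degenerate.

Write $\T^n=\R^n/\Z^n$. The equation under study is
\begin{equation}\label{eq:main}
 \lam w^\ep+G_\ep[w^\ep]=0\quad\text{in }M,
 \qquad G_\ep[u]:=u_t+H(\xi,Du)-\ep\Delta u,
\end{equation}
in one of the following two settings.
\begin{enumerate}[(A)]
\item $M=\T^n$, $\xi=x$, and $H\in C^2(\T^n\times\R^n)$ is a Tonelli Hamiltonian. The term $u_t$ is absent.
\item $M=\T^2$, $\xi=(x,t)$, and $H=(P+p)^2-V(x,t)$ with $P\in\R$ and $V\in C^\infty(\T^2)$.
\end{enumerate}
The operators $D$ and $\Delta$ act in $x$ only. In (B), the function $v=P+w^\ep_x$ is the time-periodic solution with mean $P$ of the forced Burgers equation
\[
 v_t+(v^2)_x+\lam(v-P)=\ep v_{xx}+V_x.
\]

Let $c(\ep)$ be the constant for which
\begin{equation}\label{eq:ergodic}
 G_\ep[\chi^\ep]=c(\ep)\qquad\text{in }M
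\end{equation}
is solvable, and put $z^\ep:=w^\ep+c(\ep)/\lam$.
Unless stated otherwise, $\lam=\ep^\alpha$ with $\alpha>0$.
The value $\alpha=\infty$ stands for the pure vanishing viscosity problem, in which $w^\ep:=\chi^\ep$.
Adding a constant to $H$, we assume $c(0)=0$.
The limit equation is then the cell problem $G_0[u]=0$, whose solutions need not differ by constants.

Jauslin, Kreiss and Moser \cite{JKM} asked whether $\chi^\ep$ converges modulo constants.
The positive results in \cite{JKM,Bessi,AIPSM,GSM} assume that the Aubry set consists of finitely many hyperbolic orbits, and that exactly one of them minimizes an average of the Laplacian of the Peierls barrier. See \cite{An} for a selection criterion involving entropy.
Liu, Tran and Yu \cite{LTY} showed that convergence can fail when two wells are tied, with potentials of any prescribed finite smoothness.

With a discount, convergence for $\alpha<1$ was proved in \cite{WZ}, building on the inviscid theorem of \cite{DFIZ}.
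For mechanical Hamiltonians with nondegenerate wells, Mitake, Ni and Tran \cite{MNT} settled $\alpha=1$, and also $\alpha>1$ when there is a unique minimizer.
Iturriaga and S\'anchez Morgado \cite{ISM} extended both results to hyperbolic orbits of Tonelli Hamiltonians.
Degenerate wells, and ties for $\alpha>1$, are posed as open problems in \cite[Remark 4(i),(ii)]{MNT}.

Our main theorem makes no assumption on the Aubry set.
We say that $\cB\subset C^\infty(\T^2)$ has \emph{infinite codimension} if, for every $d\ge0$, the families $(V_s)_{s\in[0,1]^d}$ that meet $\cB$ form a meagre subset of $C^\infty([0,1]^d\times\T^2)$.

\begin{thm}\label{thm:burgers}
Consider setting {\rm(B)}.
\begin{enumerate}[{\rm(i)}]
\item There is a set $\cB\subset C^\infty(\T^2)$ of infinite codimension such that, if $V\notin\cB$, then $w^\ep-w^\ep(0,0)$ converges uniformly as $\ep\to0$ for every $P\in\R$ and every $\alpha\in(0,\infty]$.
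\item If $V$ is real analytic, then $w^\ep-w^\ep(0,0)$ converges uniformly as $\ep\to0$ for every $P\in\R$ and every $\alpha\in(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
Ties already occur in generic one-parameter families of forcings, and degenerate minimizing orbits occur in generic families with more parameters.
By (i), in a generic family with any finite number of parameters, the vanishing viscosity limit nevertheless exists for \emph{all} parameters and \emph{all} momenta.
The set $\cB$ cannot be empty; see the end of Section \ref{sec:super}.
\end{rem}

The proof uses a localization principle that holds in all dimensions.
Let $h$ be the Peierls barrier and $\cA$ the Aubry set (see Appendix \ref{app}). Assume the following.
\begin{itemize}
\item[(F)] There are finitely many static classes $\cA_1,\dots,\cA_m$. For each $i$, every subsolution of the cell problem has the same integral against all Mather measures carried by $\cA_i$.
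\end{itemize}
Fix a Mather measure $\mu_i$ on $\cA_i$ and set
\[
 \av{u}{i}:=\int u\,d\mu_i,\qquad u_i(\xi):=\int h(\zeta,\xi)\,d\mu_i(\zeta).
\]
Choose any smooth $W_i\ge0$ that vanishes near $\cA_i$ and is positive on the other classes.
The \emph{local ergodic constant} $c_i(\ep)$ is the constant in \eqref{eq:ergodic} for the Hamiltonian $H-W_i$.
The device of filling the other wells comes from the linear theory of \cite{HS}.

\begin{thm}\label{thm:local}
Assume {\rm(F)}. Let $\lam=\lam_\ep>0$ satisfy $\lam\to0$ and $\ep\log\lam\to0$.
\begin{enumerate}[{\rm(i)}]
\item As $\ep\to0$, we have $c(\ep)=\max_ic_i(\ep)+o(\lam)$ and, uniformly on $M$,
\[
 w^\ep=\min_{1\le i\le m}\Big\{u_i-\frac{c_i(\ep)}{\lam}\Big\}+o(1).
\]
Thus the limit points of $z^\ep$ are exactly the functions $\min_i\{a_i+u_i\}$, where $(a_i)$ is a limit point in $[0,\infty]^m$ of $\big((\max_jc_j(\ep)-c_i(\ep))/\lam\big)_i$.
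\item If $c_j(\ep)-c_i(\ep)\ge\lam$ for all $i\ne j$ along a sequence $\ep\to0$, then $\chi^\ep-\av{\chi^\ep}{j}\to u_j$ uniformly along that sequence.
\end{enumerate}
\end{thm}

For smooth Hamiltonians with hyperbolic orbits, this removes the uniqueness assumption of \cite{MNT,ISM}.

\begin{thm}\label{thm:hyp}
In setting {\rm(A)}, let $H$ be $C^\infty$, and let the Aubry set consist of finitely many hyperbolic equilibria or periodic orbits. Then there are asymptotic expansions
\[
 -c_i(\ep)\sim\sum_{l\ge1}\kappa_{i,l}\,\ep^l,\qquad \kappa_{i,1}=\av{\Delta u_i}{i},
\]
determined by the germ of $H$ along the $i$-th orbit.
For $\alpha\in(0,\infty]$, let $I_\alpha$ be the set of $i$ for which $(\kappa_{i,l})_{1\le l<\alpha}$ is lexicographically smallest.
For every $\alpha<\infty$, uniformly on $\T^n$,
\begin{equation}\label{eq:lex}
 \lim_{\ep\to0}z^\ep=\min_{i\in I_\alpha}\{a_i+u_i\},\qquad
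 a_i=\begin{cases}0&\text{if }\alpha\notin\N,\\
 \kappa_{i,\alpha}-\min_{j\in I_\alpha}\kappa_{j,\alpha}&\text{if }\alpha\in\N.\end{cases}
\end{equation}
If $I_\infty=\{j\}$, then $\chi^\ep-\av{\chi^\ep}{j}\to u_j$ uniformly.
\end{thm}

Now let $H=|p|^2-V(x)$ with $\min V=0$.
Then $-c_i(\ep)$ is the lowest eigenvalue $E_i(\ep)$ of $-\ep^2\Delta+V+W_i$, and $u_i=d(\cA_i,\cdot)$, where $d$ is the Ma\~n\'e potential.
For smooth $V$ with nondegenerate wells, the expansions above are those of \cite{Simon,HS}. See also \cite{Mech} for a recent convergence result on the undiscounted mechanical equation.

In \cite[Theorem 1.4]{MNT}, a $C^2$ potential with nonconvergence is constructed for each $\alpha>1$. The next theorem finds the regularity at which this stops.

\begin{thm}\label{thm:sharp}
Let $H=|p|^2-V$ in setting {\rm(A)}.
\begin{enumerate}[{\rm(i)}]
\item Let $1\le\alpha<\infty$, and let $V\in C^2(\T^n)$ be nonnegative with nondegenerate zeros $x_1,\dots,x_m$. Suppose that
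\[
 V(x_i+y)=T_i(y)+o(|y|^{2\alpha})
\]
for some polynomials $T_i$. This holds if $V\in C^s$ with $s>2\alpha$ or $s=2\alpha\in\N$.
Then \eqref{eq:lex} holds, with $\kappa_{i,l}$ computed from $T_i$.
\item Let $2\le s\le\infty$ and let $\lam_\ep$ be as in Theorem \ref{thm:local}.
Suppose that $\liminf_{\ep\to0}\lam_\ep\ep^{-r/2}=0$ for some $r>s$, or for every $r$ if $s=\infty$.
Then there is a nonnegative $V\in C^s(\T)$, with exactly two zeros, both nondegenerate, for which $z^\ep$ does not converge.
In particular, this applies to $\lam=\ep^\alpha$ whenever $2\le s<2\alpha$.
\end{enumerate}
\end{thm}

\begin{rem}
If $n=1$ and $V(x_i+y)=A^2y^2+By^3+Cy^4+O(y^5)$ with $A>0$, then $\kappa_{i,1}=A$ and $\kappa_{i,2}=\frac{3C}{4A^2}-\frac{11B^2}{16A^4}$.
Wells with the smallest $A$ are selected together for $1<\alpha<2$. For $\alpha=2$ they are offset by their values of $\kappa_{i,2}$. For $\alpha>2$, only those with the smallest $\kappa_{i,2}$ can survive.
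\end{rem}

Our last result allows an arbitrary analytic zero set, which may be singular and of positive dimension.
Let $V\ge0$ be real analytic and nonconstant on $\T^n$, with $\min V=0$.
Let $Z_1,\dots,Z_m$ be the components of $\{V=0\}$, and let $k_i$ be the largest vanishing order of $V$ on $Z_i$.
Let $\cQ_i$ be the set of polynomials that are locally uniform limits of $y\mapsto r^{-k_i}V(x+ry)$ along sequences with $r\to0$ and $\dist(x,Z_i)\to0$. Set
\[
 \alpha_i:=\frac{2k_i}{k_i+2},\qquad \alpha_*:=\max_i\alpha_i,\qquad
 \kappa_i:=\inf_{Q\in\cQ_i}\ \inf\operatorname{spec}_{L^2(\R^n)}(-\Delta+Q).
\]

\begin{thm}\label{thm:deg}
We have $0<\kappa_i<\infty$ and $E_i(\ep)=(\kappa_i+o(1))\ep^{\alpha_i}$.
For $0<\alpha\le\alpha_*$, uniformly on $\T^n$,
\[
 \lim_{\ep\to0}w^\ep=\min\Big\{\min_{\alpha_i>\alpha}d(Z_i,\cdot),\ \min_{\alpha_i=\alpha}\big(\kappa_i+d(Z_i,\cdot)\big)\Big\}.
\]
If $\alpha_*<\alpha\le\infty$ and a single index $j$ minimizes $\kappa_i$ among those with $\alpha_i=\alpha_*$, then $w^\ep-\min w^\ep\to d(Z_j,\cdot)$ uniformly.
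\end{thm}

So the critical discount is $\ep^{\alpha_*}$. The order of magnitude of $E_i$ is in line with the Fefferman--Phong estimates \cite{Fef}. Isolated wells with a positive homogeneous leading part were treated in \cite{MR}; see also \cite{Yu}.

\subsection*{Organization of the paper}
Section \ref{sec:local} contains the proof of Theorem \ref{thm:local}, and Section \ref{sec:burgers} that of Theorem \ref{thm:burgers}.
Theorems \ref{thm:hyp} and \ref{thm:sharp} are proved in Section \ref{sec:super}, and Theorem \ref{thm:deg} in Section \ref{sec:deg}.
Appendix \ref{app} states the standard facts that we use.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

By Appendix \ref{app}, we may assume $D_p^2H\ge2\theta I$ for some $\theta>0$.
Solutions and subsolutions without further qualification refer to the cell problem.
Fix a $C^1$ subsolution $\us$ with $G_0[\us]<0$ outside $\cA$.

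Let $u$ be a subsolution and let $\zeta,\zeta'$ lie in one static class. Since $h(\zeta,\zeta')+h(\zeta',\zeta)=0$, Theorem \ref{thm:wkam}(a) gives
\[
 u(\zeta')-u(\zeta)=h(\zeta,\zeta'),\qquad h(\zeta,\cdot)=h(\zeta,\zeta')+h(\zeta',\cdot).
\]
Hence the difference of two subsolutions is constant on each class, and
\begin{equation}\label{eq:class}
 u\le u(\zeta)+h(\zeta,\cdot)=\av{u}{i}+u_i\qquad\text{for }\zeta\in\cA_i,
\end{equation}
with equality on $\cA_i$.

If $\cA$ is a finite union of closed orbits, then these are its static classes and (F) holds. Indeed, if $\rho$ is smooth, equal to $1$ near one orbit and to $0$ near the others, then $\us+s\rho$ is a subsolution for small $s$.

We call $i$ a \emph{source} of a solution $u$ if $u=\av{u}{i}+u_i$ near $\cA_i$.
The first lemma is a version of the reduction to local minima used in \cite{AIPSM,MNT}.

\begin{lem}\label{lem:source}
Every solution $u$ is the minimum of $\av{u}{i}+u_i$ over its sources.
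Moreover, $u_i-\us$ is constant on $\cA_i$ and is strictly larger on $M\setminus\cA$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:wkam}(a) and \eqref{eq:class}, $u=\min_{i\in I}\{\av{u}{i}+u_i\}$ for some set $I$. Take $I$ minimal and let $i\in I$.
Suppose that $\av{u}{j}+u_j(\zeta)=u(\zeta)$ for some $\zeta\in\cA_i$ and $j\in I\setminus\{i\}$. Then
\[
 \av{u}{j}+u_j\le u(\zeta)+h(\zeta,\cdot)=\av{u}{i}+u_i\qquad\text{on }M,
\]
which contradicts minimality. So all other terms exceed $u$ on $\cA_i$, and $i$ is a source.

By \eqref{eq:class}, $u_i-\us$ attains its minimum at every point of $\cA_i$. At any minimum point, the supersolution property of $u_i$ gives $G_0[\us]\ge0$, so the point lies in $\cA$.
\end{proof}

\subsection{Upper bound}
Let $\chi_i^\ep$ and $z_i^\ep$ solve
\[
 G_\ep[\chi^\ep_i]=W_i+c_i(\ep),\quad\min\chi_i^\ep=0,\qquad
 \lam z_i^\ep+G_\ep[z_i^\ep]=W_i+c_i(\ep).
\]
The maximum principle gives $c_i(\ep)\le c(\ep)$ and $\chi_i^\ep-\max\chi_i^\ep\le z_i^\ep\le\chi_i^\ep$.
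Thus both families are bounded and equicontinuous, and the same holds for $z^\ep$.
Also $c_i(\ep)\to0$, because $W_i\ge0$ and $\av{W_i}{i}=0$; see Theorem \ref{thm:wkam}(d).

\begin{lem}\label{lem:one-well}
Let $f$ be a limit point of $\chi_i^\ep$ or of $z_i^\ep$. Then $f-\us$ is constant on $\cA_i$ and strictly larger elsewhere. If $f$ is a limit point of $z_i^\ep$, then $\av{f}{i}=0$.
\end{lem}

\begin{proof}
The function $f$ is a Lipschitz solution of $G_0[f]=W_i$. At a minimum point of $f-\us$ we have $G_0[\us]\ge W_i$, so the point lies in $\cA_i$.

Take a cutoff $\rho$ equal to $1$ near $\cA_i$ and supported in $\{W_i=0\}$. By convexity, almost everywhere,
\[
 G_0[\us+s\rho(f-\us)]\le(1-s\rho)G_0[\us]+Cs|\nabla_\xi\rho|.
\]
Since $\us$ is strict on the support of $\nabla_\xi\rho$, the right side is nonpositive for small $s>0$.
So $\us+s\rho(f-\us)$ is a subsolution, and $f-\us$ is constant on $\cA_i$.

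For the last claim we use adjoint measures, as in \cite{MT}. For $v\in\{\chi_i^\ep,z_i^\ep\}$, put
\[
 \cL_v:=\partial_t+D_pH(\xi,Dv)\cdot D-\ep\Delta,
\]
and let $\sigma_v$ be a probability measure with $\int\cL_v\phi\,d\sigma_v=0$ for all $\phi$.
Convexity gives $\int(G_\ep[\phi]-G_\ep[v])\,d\sigma_v\ge0$.
Since $G_\ep[z_i^\ep]-G_\ep[\chi_i^\ep]=-\lam z_i^\ep$, it follows that
\begin{equation}\label{eq:means}
 \int z_i^\ep\,d\sigma_{\chi_i^\ep}\le0\le\int z_i^\ep\,d\sigma_{z_i^\ep}.
\end{equation}
Lift $\sigma_v$ to the graph of $D_pH(\xi,Dv)$. On this graph, the Lagrangian is
\[
 L=\cL_vv-G_\ep[v]=\cL_vv-W_i+o(1).
\]
So every limit of the lifts is a closed measure with $\int(L+W_i)=0$.
Its projection is therefore a Mather measure on which $W_i$ vanishes, and is carried by $\cA_i$.
By (F), both integrals in \eqref{eq:means} tend to $\av{f}{i}$ along the sequence defining $f$.
\end{proof}

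Fix a sequence $\ep\to0$ along which
\begin{equation}\label{eq:subseq}
 z^\ep\to z,\qquad z_i^\ep\to f_i,\qquad \frac{c(\ep)-c_i(\ep)}{\lam}\to a_i\in[0,\infty].
\end{equation}

\begin{prop}\label{prop:upper}
We have $z\le\min_i\{a_i+u_i\}$.
\end{prop}

\begin{proof}
The function $z^\ep$ solves $\lam z^\ep+G_\ep[z^\ep]=c(\ep)$, and $z_i^\ep+(c(\ep)-c_i(\ep))/\lam$ is a supersolution of this equation.
Hence $z\le f_i+a_i$, and $\av{z}{i}\le a_i$ by Lemma \ref{lem:one-well}. Now apply \eqref{eq:class}.
\end{proof}

\subsection{Lower bound}
The main tool is a comparison principle near one class. It needs no inequality between the two functions on the boundary, and its error is exponentially small.

\begin{lem}\label{lem:compare}
Let $U$ be an open neighborhood of $\cA_i$ with $\overline U\cap\cA=\cA_i$.
Along a sequence $\ep\to0$, let $0\le\lam\to0$ and $a_\ep\to0$. Suppose that, in the classical sense in $U$,
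\[
 \lam f^\ep+G_\ep[f^\ep]\le a_\ep,\qquad \lam g^\ep+G_\ep[g^\ep]\ge b_\ep.
\]
Suppose also that $f^\ep\to f$ and $g^\ep\to g$ in $C(\overline U)$, where
\[
 f-\us\equiv A\ \text{ and }\ g-\us\equiv B\ \text{ on }\cA_i,\qquad g-\us>B\ \text{ on }\partial U.
\]
Then there are $C,c>0$ such that
\[
 b_\ep-a_\ep\le\lam\big(B-A+o(1)\big)+Ce^{-c/\ep}.
\]
\end{lem}

\begin{proof}
Choose $\delta>0$ with $g-\us\ge B+4\delta$ on $\partial U$.
Choose an open neighborhood $U'\subset U$ of $\cA_i$ on which $f-\us<A+\delta/2$.
Mollifying $\us$, we find a smooth $\phi$ with
\[
 |\phi-\us-A-2\delta|\le\delta/4\ \text{ on }M,\qquad G_0[\phi]<0\ \text{ on }\overline U\setminus U'.
\]
Define the soft minimum $F$ and the weight $s$ by
\[
 F:=-\frac{\ep}{\theta}\log\big(e^{-\theta f^\ep/\ep}+e^{-\theta\phi/\ep}\big),\qquad s:=e^{-\theta(\phi-F)/\ep}\in(0,1).
\]
The first derivatives of $F$ are the convex combinations of those of $f^\ep$ and $\phi$ with weights $1-s$ and $s$. Moreover,
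\begin{align*}
 -\ep\Delta F&=-\ep\big((1-s)\Delta f^\ep+s\Delta\phi\big)+\theta s(1-s)|Df^\ep-D\phi|^2,\\
 H(\xi,DF)&\le(1-s)H(\xi,Df^\ep)+sH(\xi,D\phi)-\theta s(1-s)|Df^\ep-D\phi|^2.
\end{align*}
The last terms cancel. Since $F\le\min\{f^\ep,\phi\}$, we get
\[
 \lam F+G_\ep[F]\le(1-s)a_\ep+s\big(\lam\phi+G_\ep[\phi]\big).
\]
For small $\ep$, we have $\lam\phi+G_\ep[\phi]\le a_\ep$ on $U\setminus U'$.
On $U'$, we have $\phi-f^\ep\ge\delta$, so $s\le e^{-\theta\delta/\ep}$. Therefore
\[
 \lam F+G_\ep[F]\le a_\ep+Ce^{-\theta\delta/\ep}\qquad\text{in }U.
\]

On $\partial U$, we have $g^\ep-F\ge g^\ep-\phi\ge B-A+\delta$. On $\cA_i$, we have $g^\ep-F\to B-A$.
So $g^\ep-F$ attains its minimum at an interior point, and the minimum is at most $B-A+o(1)$.
At that point $G_\ep[g^\ep]\le G_\ep[F]$, whence
\[
 b_\ep\le\lam(g^\ep-F)+\lam F+G_\ep[F]\le\lam\big(B-A+o(1)\big)+a_\ep+Ce^{-\theta\delta/\ep}.\qedhere
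\]
\end{proof}

\begin{prop}\label{prop:lower}
Under \eqref{eq:subseq}, we have $z\ge\min_i\{a_i+u_i\}$.
\end{prop}

\begin{proof}
Let $i$ be a source of $z$. Take $U$ so small that $W_i=0$ and $z=\av{z}{i}+u_i$ on $\overline U$.
By Lemmas \ref{lem:source} and \ref{lem:one-well}, Lemma \ref{lem:compare} applies with $f^\ep=z_i^\ep$ and $g^\ep=z^\ep$, and $B-A=\av{z}{i}-\av{f_i}{i}=\av{z}{i}$.
Since $e^{-c/\ep}=o(\lam)$, we obtain $a_i\le\av{z}{i}$. The claim follows from Lemma \ref{lem:source}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:local}}]
Every sequence $\ep\to0$ has a subsequence satisfying \eqref{eq:subseq}. So Propositions \ref{prop:upper} and \ref{prop:lower} give the formula for $w^\ep=z^\ep-c(\ep)/\lam$.

Next, take a subsequence along which the normalized $\chi^\ep$ and all $\chi_i^\ep$ converge, and let $i$ be a source of the limit of $\chi^\ep$.
Lemma \ref{lem:compare}, with zero discount, $f^\ep=\chi_i^\ep$ and $g^\ep=\chi^\ep$, gives
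\[
 0\le c(\ep)-c_i(\ep)\le Ce^{-c/\ep}=o(\lam).
\]
This completes (i). Under the hypothesis of (ii), it also shows that $j$ is the only possible source. Lemma \ref{lem:source} then gives (ii).
\end{proof}

\section{The forced Burgers equation}\label{sec:burgers}

In this section we work in setting (B), so $L=\dot x^2/4-P\dot x+V(x,t)$.
A \emph{loop of class $(\ell,T)\in\Z\times\N$} is a function $x\in H^1_{\rm loc}(\R)$ with $x(t+T)=x(t)+\ell$. Its graph is a closed curve in $\T^2$, and its action is $\int_0^TL\,dt\ge0$.

\subsection{The Aubry set}
The following lemma uses the rearrangement argument of Aubry--Mather theory \cite{Bangert}.

\begin{lem}\label{lem:dichotomy}
If there is more than one static class, then $\cA$ is a union of disjoint embedded periodic orbits of zero action, all of the same primitive class $(\ell,T)$.
\end{lem}

\begin{proof}
Let $\xi=(x_0,t_0)\in\cA$. Take $\xi'\in\cA$ with $\varrho:=h(\xi,\xi')+h(\xi',\xi)>0$, and fix a loop through $\xi'$ of action less than $\varrho/2$.
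Its class is a multiple of a primitive class $(\ell,T)$.

Let $x$ be any loop through $\xi$ of action less than $\varrho/2$.
If the two curves met, concatenating them would give $h(\xi,\xi')+h(\xi',\xi)<\varrho$, by Theorem \ref{thm:wkam}(a).
So they are disjoint, their intersection number is zero, and $x$ has class $N(\ell,T)$ for some $N\ge1$.

On $[t_0,t_0+T]$, rearrange the $N$ functions $x(\cdot+rT)-r\ell$, $0\le r<N$, in increasing order at each time.
Their terminal values, reduced by $\ell$, are a permutation of their initial values.
Hence the rearranged functions are $N$ loops of class $(\ell,T)$. Their total action equals that of $x$, each has nonnegative action, and one passes through $\xi$.

The action of $x$ can be taken arbitrarily small. By Tonelli's theorem, there is a loop of class $(\ell,T)$ through $\xi$ with zero action.
By Theorem \ref{thm:wkam}(c), such loops are embedded periodic orbits in $\cA$, and two of them are equal or disjoint. Disjoint ones have the same primitive class.
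\end{proof}

Let $\gamma$ be a periodic orbit in $\cA$ of primitive class $(\ell,T)$, with graph $\Gamma\subset\T^2$.
It minimizes
\[
 \cS(x):=\int_0^T\Big(\frac{\dot x^2}{4}+V(x,t)\Big)dt
\]
in its class. The Hessian $-\frac12\partial_t^2+V_{xx}(\gamma(t),t)$ on $T$-periodic functions is nonnegative.
Its lowest eigenvalue is simple, with an eigenfunction $\vartheta>0$ normalized by $\int_0^T\vartheta^2=1$. So the Hessian is positive definite on $\vartheta^\perp$.

By the implicit function theorem, for small $y$ there are a unique loop $x_y$ near $\gamma$ and a number $\eta(y)$ with
\begin{equation}\label{eq:LS}
 -\tfrac12\ddot x_y+V_x(x_y,t)=\eta(y)\vartheta(t),\qquad\int_0^T(x_y-\gamma)\vartheta\,dt=y.
\end{equation}
They are smooth in $y$, and analytic if $V$ is analytic. We have $x_0=\gamma$ and $\partial_yx_y|_{y=0}=\vartheta>0$.
Put $S(y):=\cS(x_y)$. Then $S'=\eta$, and every critical point of $\cS$ near $\gamma$ is one of the $x_y$.

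The \emph{order} of $\gamma$ is the vanishing order of $S-S(0)$ at $0$. It is an even number or $\infty$.
For small $v\perp\vartheta$, the difference $\cS(x_y+v)-S(y)$ is comparable to $\|v\|_{H^1}^2$.
So the order is the least $\beta$ such that $\cS(x)-\cS(\gamma)\ge c\|x-\gamma\|_{H^1}^\beta$ near $\gamma$ for some $c>0$.
In particular, it does not depend on the function $\vartheta$ used for the reduction.

\begin{lem}\label{lem:finite}
Suppose that there is more than one static class.
If all orbits in $\cA$ have finite order, then there are finitely many of them and {\rm(F)} holds.
If $V$ is real analytic, then all orbits in $\cA$ have finite order.
\end{lem}

\begin{proof}
The orbits in $\cA$ form a compact family, in which those of finite order are isolated. This proves the first claim.

Let $V$ be analytic, and let $\gamma$ have infinite order. Then $S$ is constant near $0$.
So the $x_y$ are nonisolated orbits in $\cA$, and they fill a neighborhood of $\Gamma$.
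Thus the union of the orbits of infinite order is open as well as closed, and $\cA=\T^2$.
By Theorem \ref{thm:wkam}(b), all subsolutions then differ by constants.
Evaluating $h(\xi,\cdot)-h(\xi',\cdot)$ at $\xi$ and $\xi'$ shows that there is only one class, a contradiction.
\end{proof}

\subsection{Expansion at an orbit of finite order}
Let $\gamma$ have order $2k<\infty$. Call a smooth family of loops $(x_y)$ \emph{normal} if
\[
 x_0=\gamma,\qquad J:=\partial_yx_y>0,\qquad -\tfrac12\ddot x_y+V_x(x_y,t)=y^{2k-1}g(y,t),\quad g>0 .
\]
The family \eqref{eq:LS} is normal. A normal family gives coordinates $(y,t)\in(-y_0,y_0)\times\R/T\Z$ near $\Gamma$.

Define $b$ by $b(x_y(t),t)=\dot x_y(t)$, and set
\[
 \phi(x,t):=\int_0^tL(\gamma,\dot\gamma,s)\,ds+\int_{\gamma(t)}^x\Big(\frac{b(x',t)}{2}-P\Big)dx'.
\]
Since $\gamma$ has zero action, $\phi$ is well defined near $\Gamma$ in $\T^2$.
The function $R:=V-\phi_t-(P+\phi_x)^2$ vanishes on $\Gamma$, and
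\[
 R_x=V_x-\tfrac12(b_t+bb_x)=y^{2k-1}g .
\]
Hence $R=y^{2k}\omega(y,t)$ with $\omega$ smooth and positive.

Extend $\phi$ and $J>0$ smoothly from a smaller neighborhood of $\Gamma$ to $\T^2$.
Take a smooth $W\ge0$, vanishing near $\Gamma$, such that
\begin{equation}\label{eq:W}
 R+W>0\qquad\text{on }\T^2\setminus\Gamma.
\end{equation}
Any $W$ that is large outside a small neighborhood of $\Gamma$ will do. Let $-E(\ep)$ be the ergodic constant of $H-W$.

\begin{prop}\label{prop:puiseux}
With $\delta:=\ep^{1/(k+1)}$, there is an asymptotic expansion
\[
 E(\ep)\sim\delta^{2k}\sum_{l\ge0}e_l\delta^l,\qquad e_0>0.
\]
The coefficients have the following properties.
\begin{enumerate}[{\rm(a)}]
\item They depend neither on the normal family nor on $W$. Each $e_l$ is a smooth function of finitely many Taylor coefficients in $y$ of $J$ and $\omega$.
\item If $\tau y^{2k+2r}$ is added to $V$ near $\Gamma$, where $r\ge1$ and $\tau\ge0$, then $e_l$ is unchanged for $l<2r$, and $e_{2r}$ increases by $\tau m_r$ for a constant $m_r>0$.
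\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: conjugation.}
The operator $K:=\ep\partial_t-(\ep\partial_x-P)^2+V+W$ satisfies
\[
 Ke^{-u/\ep}=(W-G_\ep[u])e^{-u/\ep}.
\]
So $E$ is its principal eigenvalue. Let $\psi^*>0$ be the adjoint eigenfunction. Put
\[
 \psi_0:=J^{-1/2}e^{-\phi/\ep},\qquad\cP\Psi:=\psi_0^{-1}K(\psi_0\Psi),
\]
and normalize $d\nu:=\psi^*\psi_0\,dx\,dt$ to be a probability measure. Then
\begin{equation}\label{eq:nu}
 \int(\cP\Psi-E\Psi)\,d\nu=0\qquad\text{for all }\Psi\in C^2(\T^2).
\end{equation}
Near $\Gamma$,
\[
 e^{\phi/\ep}Ke^{-\phi/\ep}=\ep(\partial_t+b\partial_x+\tfrac12b_x)-\ep^2\partial_x^2+R .
\]
In the coordinates $(y,t)$, the field $\partial_t+b\partial_x$ becomes $\partial_t$, and $J_t=b_xJ$. Therefore
\[
 \cP=\ep\partial_t-\ep^2(a\partial_y^2+a_1\partial_y+a_0)+y^{2k}\omega,\qquad a=J^{-2},
\]
where $a_0,a_1$ are smooth and determined by $J$. With $y=\delta Y$, Taylor expansion gives
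\[
 \cP\sim\delta^{2k}\big(\delta^{1-k}\partial_t+\cN_0+\delta\cN_1+\cdots\big),\qquad
 \cN_0=-a(0,t)\partial_Y^2+\omega(0,t)Y^{2k}.
\]
Each $\cN_l$ is a differential operator in $Y$ with coefficients polynomial in $Y$ and periodic in $t$.

\smallskip
\emph{Step 2: formal solution.}
We construct numbers $e_l$ and functions $\Psi_l(Y,t)$, Schwartz in $Y$ and periodic in $t$, with $\Psi_0>0$, such that $\partial_t\Psi_l=0$ for $l<k-1$ and
\begin{equation}\label{eq:recursion}
 \partial_t\Psi_{l+k-1}+\sum_{r=0}^l(\cN_r-e_r)\Psi_{l-r}=0\qquad(l\ge0).
\end{equation}
A bar denotes the mean in $t$.

Suppose first that $k\ge2$. Let $(e_0,\Psi_0)$ be the normalized ground state of $\overline{\cN}_0$.
After a dilation of $Y$, this operator is a positive multiple of $-\partial_Y^2+Y^{2k}$.
So $e_0>0$, and $\overline{\cN}_0-e_0$ is invertible on the Schwartz functions orthogonal to $\Psi_0$.
Equation \eqref{eq:recursion} for $l=0$ determines $\Psi_{k-1}-\overline\Psi_{k-1}$.
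At step $l\ge1$, the functions $\Psi_0,\dots,\Psi_{l-1}$ and $\Psi_l-\overline\Psi_l$ are known.
The mean of \eqref{eq:recursion} reads
\[
 (\overline{\cN}_0-e_0)\overline\Psi_l=e_l\Psi_0+\text{known terms}.
\]
It determines $e_l$ and $\overline\Psi_l\perp\Psi_0$. Integrating \eqref{eq:recursion} in $t$ then gives $\Psi_{l+k-1}-\overline\Psi_{l+k-1}$.

Now let $k=1$, and write $a,\omega$ for their values at $y=0$.
The equation $\dot\beta=2(\omega-a\beta^2)$ has a unique positive periodic solution, since its period map is a strict contraction of a large compact interval in $(0,\infty)$. Put
\[
 e_0:=\overline{a\beta},\qquad\Psi_0:=\exp\Big(-\frac{\beta Y^2}{2}-\int_0^t(a\beta-e_0)\,ds\Big),\qquad\Psi_l=Q_l\Psi_0.
\]
Then \eqref{eq:recursion} holds for $l=0$. For $l\ge1$ it becomes
\[
 \partial_tQ_l-a\partial_Y^2Q_l+2a\beta Y\partial_YQ_l=e_l-F_l,
\]
where $F_l=\sum_jF_{l,j}(t)Y^j$ is a known polynomial. Writing $Q_l=\sum_jq_j(t)Y^j$, we need
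\begin{equation}\label{eq:OU}
 \dot q_j+2ja\beta q_j=(j+2)(j+1)aq_{j+2}-F_{l,j}\quad(j\ge1),\qquad\dot q_0=e_l+2aq_2-F_{l,0}.
\end{equation}
These equations determine the periodic functions $q_j$, $j\ge1$, in descending order. They then determine $e_l$, and $q_0$ with mean zero.

In both cases, each step is smooth in the coefficients.
The perturbation in (b) preserves the normal family and adds $\tau Y^{2k+2r}$ to $\cN_{2r}$, leaving the other $\cN_l$ unchanged. So it does not affect $e_l$ for $l<2r$.
If $k\ge2$, it increases $e_{2r}$ by $\tau\int Y^{2k+2r}\Psi_0^2\,dY$.
If $k=1$ and $\tau>0$, then \eqref{eq:OU} shows in turn that the increments of $q_{2r+2},q_{2r},\dots,q_2$ are negative and linear in $\tau$. So $e_{2r}$ increases by a positive multiple of $\tau$.

\smallskip
\emph{Step 3: justification.}
Take $\Psi=s^3$ with $s=(1-Y^2)_+$. Then
\[
 \delta^{-2k}\cP\Psi\le-24aY^2s+Cs^2\le C's^3,
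\]
because the middle expression is nonpositive when $s$ is small. By \eqref{eq:nu}, $E\le C'\delta^{2k}$.

Next take $\Psi=1$. By \eqref{eq:W}, we have $\cP1\ge c\dist(\cdot,\Gamma)^{2k}-C\ep^2$ for small $\ep$. So \eqref{eq:nu} gives
\[
 \int\dist(\cdot,\Gamma)^{2k}\,d\nu\le C\delta^{2k}.
\]
Hence $\nu(\{|Y|\le Y_0\})\ge1/2$ for some $Y_0$ independent of $\ep$.

Finally take $\Psi=\rho(y)\sum_{l\le N}\delta^l\Psi_l$, where $\rho\ge0$ is a fixed cutoff equal to $1$ near $0$ and supported where $W=0$.
By \eqref{eq:recursion} and the rapid decay of the $\Psi_l$,
\[
 \Big\|\cP\Psi-\delta^{2k}\Big(\sum_{l\le N}e_l\delta^l\Big)\Psi\Big\|_{L^\infty}\le C\delta^N.
\]
Since $\Psi_0>0$, we have $\int\Psi\,d\nu\ge c-C\delta$. Now \eqref{eq:nu} yields the expansion.

The coefficients do not involve $W$. Given two normal families, one $W$ satisfies \eqref{eq:W} for both, so they give the same coefficients.
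\end{proof}

\subsection{The exceptional set}
Let $\cB$ be the set of $V$ for which, for some $P$, the Aubry set contains one of the following:
\begin{enumerate}[(1)]
\item a periodic orbit of primitive class and infinite order;
\item two distinct periodic orbits of the same primitive class, with the same finite order and the same sequence $(e_l)$.
\end{enumerate}

\begin{prop}\label{prop:codim}
The set $\cB$ has infinite codimension.
\end{prop}

\begin{proof}
Fix $d$. By a \emph{chart} we mean a $C^1$ map
\[
 \Phi(V',y)\in\R^{d+2},\qquad\text{defined for }\|V'-V\|_{C^N}<2\varrho,\ |y|<2\varrho,
\]
together with smooth functions $f_1,\dots,f_{d+2}$ such that the vectors $D_{V'}\Phi\cdot f_r$ are linearly independent throughout. Put
\[
 \mathcal Z:=\{V':\ \|V'-V\|_{C^N}\le\varrho\ \text{ and }\ \Phi(V',y)=0\text{ for some }|y|\le\varrho\}.
\]
By compactness, the families that meet $\mathcal Z$ form a closed set.
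Given a family $(V_s)$, the equation $\Phi(V_s+\sum_r\tau_rf_r,y)=0$ locally determines $\tau\in\R^{d+2}$ as a $C^1$ function of $(s,y)\in\R^{d+1}$.
So it has no solution for almost every $\tau$, and that closed set is nowhere dense.

It remains to cover $\cB$ by countably many sets $\mathcal Z$.
Fix the class $(\ell,T)$ and, in case (2), the order $2k$.
The pairs $(V,\gamma)$ in (1) form a separable metric space for the $C^\infty\times C^2$ topology, and likewise the triples $(V,\gamma,\gamma')$ in (2).
It therefore suffices to find one chart for a neighborhood of each pair or triple.

Keep $\gamma$ and $\vartheta$ fixed, and solve \eqref{eq:LS} with $V'$ in place of $V$.
Any prescribed finite number of derivatives of $x_y$, $\eta$ and $S$ are $C^1$ functions of $V'\in C^N$ and $y$, if $N$ is large.
Every periodic orbit of $V'$ near $\gamma$ is one of the $x_y$.
Below, $y$ also denotes the coordinate near $\Gamma$ associated with $V$, and $\rho\ge0$ is a cutoff equal to $1$ near $\Gamma$ with small support.

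In case (1), take
\[
 \Phi(V',y):=(S^{(r)}(y))_{1\le r\le d+2},\qquad f_r:=\rho y^r.
\]
The map $\Phi$ vanishes at every nearby minimizing orbit of infinite order.
The loop $x_y$ is critical for $\cS$ under the constraint in \eqref{eq:LS}. So the derivative of $S(y)$ at $V$ in the direction $f_r$ is
\[
 \int_0^Tf_r(x_y(t),t)\,dt=Ty^r.
\]
Thus the matrix $(D_{V'}\Phi\cdot f_r)_r$ is diagonal and invertible at $(V,0)$, and we have a chart.

In case (2), let $y(V')$ be the unique zero of $S^{(2k-1)}$ near $0$.
Center the coordinates at $y(V')$ and form $R=\vartheta\int_{y(V')}^y\eta J\,dy$. Discard its Taylor terms of degree less than $2k$, and run Step 2 of Proposition \ref{prop:puiseux}.
This defines $C^1$ functions $e_l(V')$, for any prescribed finite range of $l$.
If $V'$ has an Aubry orbit of order $2k$ near $\gamma$, then that orbit is $x_{y(V')}$ and nothing is discarded. So the $e_l(V')$ are its coefficients.

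Define $e_l'(V')$ in the same way from $\gamma'$, and take
\[
 \Phi(V',y):=\big(e_{2r}(V')-e_{2r}'(V')\big)_{1\le r\le d+2},\qquad f_r:=\rho y^{2k+2r},
\]
with $\rho=0$ near the graph of $\gamma'$. Then $\Phi$ vanishes at all nearby triples.
For $\tau\ge0$, the orbit $\gamma$ stays in the Aubry set of $V+\tau f_r$, with the same order.
By Proposition \ref{prop:puiseux}(b), the matrix $(D_{V'}\Phi\cdot f_r)_r$ at $V$ is triangular with positive diagonal. Again we have a chart.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:burgers}}]
Fix $P$. Every limit point of $w^\ep-w^\ep(0,0)$ solves the cell problem.
If there is one static class, solutions are unique up to constants, and the family converges.

Suppose that there is more than one class, and that $V$ is analytic or $V\notin\cB$.
By Lemmas \ref{lem:dichotomy} and \ref{lem:finite}, $\cA$ consists of finitely many periodic orbits of finite order, and (F) holds.
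Choose each $W_i$ so that it also satisfies \eqref{eq:W}.
By Proposition \ref{prop:puiseux}, all $c_i(\ep)$ have complete expansions in powers of $\ep^{1/N}$ for a common $N$.
So $(\max_jc_j-c_i)/\ep^\alpha$ has a limit in $[0,\infty]$ for each $\alpha<\infty$, and $z^\ep$ converges by Theorem \ref{thm:local}(i).

If $V\notin\cB$, the expansions are pairwise different, since different orders give different leading powers.
Hence there are $j$ and $N'$ such that $c_j-c_i\ge\ep^{N'}$ for all $i\ne j$ and all small $\ep$.
Theorem \ref{thm:local}(ii) covers $\alpha=\infty$, and Proposition \ref{prop:codim} completes the proof.
\end{proof}

\section{The supercritical case}\label{sec:super}

\subsection{Hyperbolic orbits}
\begin{proof}[Proof of Theorem {\rm\ref{thm:hyp}}]
Fix $i$. By Theorem \ref{thm:wkam}(e), $u_i$ is smooth near $\cA_i$, and the graph of $Du_i$ is the local unstable manifold.
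So $\cA_i$ is a hyperbolic attracting orbit for the flow $X_s$ of $b:=-D_pH(x,Du_i)$.
Choose a small forward invariant neighborhood $U$ with smooth boundary, on which $W_i=0$.

We claim that for every $f\in C^\infty(\overline U)$ there is $\varphi\in C^\infty(\overline U)$ with
\begin{equation}\label{eq:transport}
 -b\cdot D\varphi=f-\av{f}{i}.
\end{equation}
Solve this equation on the orbit, and extend the solution to a smooth $\varphi^0$.
Then $\tilde f:=f-\av{f}{i}+b\cdot D\varphi^0$ vanishes on $\cA_i$. So $\|\tilde f\circ X_s\|_{C^0}\le Ce^{-cs}$.

The linearized flow along $\cA_i$ is bounded for $s\ge0$, and $\cA_i$ attracts $\overline U$ uniformly.
The variational equations therefore give $\|X_s\|_{C^r(\overline U)}\le C_{r,\eta}e^{\eta s}$ for every $r$ and every $\eta>0$.
By interpolation, $\tilde f\circ X_s$ decays exponentially in every $C^r$ norm.
Thus $\varphi:=\varphi^0+\int_0^\infty\tilde f\circ X_s\,ds$ is smooth and solves \eqref{eq:transport}.

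Put $\Phi^\ep:=u_i+\sum_{l=1}^N\ep^l\varphi_l$.
The coefficient of $\ep^l$ in $G_\ep[\Phi^\ep]$ is $-b\cdot D\varphi_l-f_l$, where $f_1=\Delta u_i$ and $f_l$ depends only on $u_i,\varphi_1,\dots,\varphi_{l-1}$.
Solving \eqref{eq:transport} with $f=f_l$ successively, and setting $\kappa_{i,l}:=\av{f_l}{i}$, we get
\[
 G_\ep[\Phi^\ep]=-\sum_{l=1}^N\kappa_{i,l}\ep^l+O(\ep^{N+1})\qquad\text{in }U.
\]
Along any sequence on which $\chi_i^\ep$ converges, apply Lemma \ref{lem:compare} with zero discount to $(f^\ep,g^\ep)=(\Phi^\ep,\chi_i^\ep)$ and to $(\chi_i^\ep,\Phi^\ep)$.
Its hypotheses hold by Lemmas \ref{lem:source} and \ref{lem:one-well}. We obtain
\[
 -c_i(\ep)=\sum_{l=1}^N\kappa_{i,l}\ep^l+O(\ep^{N+1}).
\]
The remaining statements follow from Theorem \ref{thm:local}.
\end{proof}

\subsection{Potentials of finite smoothness}
\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp} (i)}]
Fix $i$ and put $r:=\dist(\cdot,x_i)$.
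Let $\widetilde V$ be smooth, equal to $T_i(\cdot-x_i)$ near $x_i$, and positive away from $x_i$.
Its well is a hyperbolic equilibrium, so the lowest eigenvalue $\widetilde E$ of $-\ep^2\Delta+\widetilde V$ has the expansion in Theorem \ref{thm:hyp}.

Let $(E,\psi)$ be the normalized ground state for either of the potentials $V+W_i$ and $\widetilde V$.
Both are comparable to $r^2$, so $E\le C\ep$. Testing the eigenvalue equation with $r^{2l}\psi$ gives
\[
 c\int r^{2l+2}\psi^2\le E\int r^{2l}\psi^2+l^2\ep^2\int r^{2l-2}\psi^2\qquad(l\ge0),
\]
where the last term is absent for $l=0$.
By induction and H\"older's inequality, $\int r^{2\beta}\psi^2\le C_\beta\ep^\beta$ for all $\beta\ge0$.

For every $\eta>0$, we have $|V+W_i-\widetilde V|\le\eta r^{2\alpha}+C_\eta r^{2\alpha+2}$.
Using each ground state as a test function for the other operator, we get $E_i-\widetilde E=o(\ep^\alpha)$. Thus
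\[
 E_i(\ep)=\sum_{1\le l\le\alpha}\kappa_{i,l}\ep^l+o(\ep^\alpha),
\]
and Theorem \ref{thm:local}(i) gives \eqref{eq:lex}.
\end{proof}

\subsection{Nonconvergence in one dimension}
As in \cite{LTY,MNT}, we make two tied wells win in turn. A category argument replaces their explicit construction.

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp} (ii)}]
Let $\mathcal X$ be the closure of $C_c^\infty((0,1/8))$ in $C^s(\T)$, and let $\mathcal O:=\{g\in\mathcal X:\|g''\|_{L^\infty}<1\}$.
For $g\in\mathcal O$, the potential $V=\sin^2(2\pi x)+g$ is nonnegative. Its zeros are $x_1=0$ and $x_2=1/2$, and they are nondegenerate.
Fix $W_1,W_2$ independently of $g$. The sets
\[
 \mathcal O_j^\pm:=\{g\in\mathcal O:\ \pm(E_1(\ep)-E_2(\ep))>j\lam_\ep\text{ for some }\ep<1/j\}
\]
are open. We show that they are dense.

Let $g\in\mathcal O\cap C_c^\infty((0,1/8))$. The two wells have the same germ, so $E_1-E_2=O(\ep^N)$ for every $N$, by Theorem \ref{thm:hyp}.
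Fix a nonzero $\beta\in C_c^\infty((1,2))$ with $\beta\ge0$, and add $\pm\ep^{r/2}\beta(x/\sqrt\ep)$ to $g$.
This perturbation tends to $0$ in $C^{s'}$ for every $s'<r$. If $s=\infty$, take $r>2$ larger than the order of the seminorm under consideration.

Since $r>2$, Theorem \ref{thm:misc}(a) shows that $E_1$ changes by $\pm(c+o(1))\ep^{r/2}$ with $c>0$, while $E_2$ changes by $o(\ep^{r/2})$.
Along a sequence with $\lam_\ep=o(\ep^{r/2})$, the perturbed function therefore lies in $\mathcal O_j^\pm$ for small $\ep$.

By Baire's theorem, some $g$ belongs to all the $\mathcal O_j^\pm$.
By Theorem \ref{thm:local}(i), both $d(0,\cdot)$ and $d(1/2,\cdot)$ are limit points of $z^\ep$.
\end{proof}

Take $s=\infty$ and $\lam_\ep=e^{-1/\sqrt\ep}$. By Theorem \ref{thm:local}(ii), the resulting smooth potential also makes $\chi^\ep-\chi^\ep(0)$ diverge.
Viewed as a forcing independent of $t$, with $P=0$, it belongs to $\cB$.

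\section{Degenerate wells}\label{sec:deg}

\begin{proof}[Proof of Theorem {\rm\ref{thm:deg}}]
Two points of $Z_i$ are joined by a Lipschitz curve in $Z_i$, so $d$ vanishes on $Z_i\times Z_i$. It is positive between different components.
Hence the $Z_i$ are the static classes, subsolutions are constant on them, and (F) holds.
By Theorem \ref{thm:local}, only the asymptotics of $E_i$ needs proof.

Drop the index $i$, and put $\widetilde V:=V+W$ and $r:=\ep^{2/(k+2)}$. Then $\ep^2/r^2=r^k=\ep^{2k/(k+2)}$.
Let $Q_{x,r}$ be the Taylor polynomial of degree $k$ of $y\mapsto r^{-k}\widetilde V(x+ry)$. We have
\begin{equation}\label{eq:taylor}
 |r^{-k}\widetilde V(x+ry)-Q_{x,r}(y)|\le Cr|y|^{k+1}.
\end{equation}
Let $\|\cdot\|$ be the Euclidean norm of the coefficients.
The $k$-jet of $\widetilde V$ vanishes nowhere, so $\|Q_{x,r}\|\ge c_0>0$ for all $x$ and all $r\le1$.

If $Q_{x,r}$ stays bounded as $r\to0$, then $\dist(x,Z)\to0$. Thus $\cQ$ is the set of limit points of $Q_{x,r}$ as $r\to0$.
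It is nonempty, since we may take a fixed $x\in Z$ of order $k$. It is invariant under translations, and its elements are nonnegative with norm at least $c_0$.
Write $e(Q)$ for the bottom of the spectrum of $-\Delta+Q$.

\smallskip
\emph{Positivity.}
On the unit cube, the Neumann ground state energy of $-\Delta+|Q|$ is bounded below by a positive constant, uniformly over polynomials of degree at most $k$ with $\|Q\|\ge c_0$.
Otherwise, normalized ground states would converge in $L^2$ to a nonzero constant, and $Q/\|Q\|$ would converge to a nonzero polynomial vanishing on the cube.
Summing over the cubes of $\R^n$ gives $0<\kappa<\infty$.

\smallskip
\emph{Upper bound.}
Let $Q\in\cQ$. Let $K$ be a compact subanalytic neighborhood of $Z$ contained in the interior of $\{W=0\}$. The function
\[
 r\longmapsto\min_{x\in K}\|r^kQ_{x,r}-r^kQ\|^2
\]
is continuous and subanalytic on $[0,1]$, and it is $o(r^{2k})$ along a sequence.
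By Theorem \ref{thm:misc}(b), it is $o(r^{2k})$ as $r\to0$.
So there are points $x_r$, for \emph{all} small $r$, with $Q_{x_r,r}\to Q$.
Using the test functions $f((\cdot-x_r)/r)$ with $f\in C_c^\infty(\R^n)$, and \eqref{eq:taylor}, we get $\limsup r^{-k}E\le e(Q)$. Hence $\limsup r^{-k}E\le\kappa$.

\smallskip
\emph{Lower bound.}
Let $\psi$ be the normalized ground state, and let $\mathcal E(f):=\int\ep^2|Df|^2+\widetilde Vf^2$.
Fix $R>1$ and $\rho\in C_c^\infty(B_1)$ with $\int\rho^2=1$. Put $\rho_x:=(Rr)^{-n/2}\rho((\cdot-x)/(Rr))$. Then
\[
 \int_{\T^n}\|\rho_x\psi\|_{L^2}^2\,dx=1,\qquad\int_{\T^n}\mathcal E(\rho_x\psi)\,dx=E+\frac{r^k}{R^2}\int|D\rho|^2.
\]
So for some $x=x_r$, the Rayleigh quotient of $\rho_x\psi$ is at most $E+Cr^k/R^2$.
After rescaling and using \eqref{eq:taylor}, we obtain $f_r\in H_0^1(B_R)$ with $\|f_r\|_{L^2}=1$ and
\[
 \int_{B_R}|Df_r|^2+|Q_{x_r,r}|f_r^2\le r^{-k}E+CR^{-2}+C_Rr.
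\]
The right side is bounded, by the upper bound.

Take a sequence realizing $\liminf r^{-k}E$, along which $f_r\to f$ weakly in $H_0^1$ and strongly in $L^2$.
If $\|Q_{x_r,r}\|\to\infty$ along a subsequence, then $f$ vanishes outside the zero set of a nonzero polynomial. This contradicts $\|f\|_{L^2}=1$.
So we may assume $Q_{x_r,r}\to Q\in\cQ$, and then
\[
 \kappa\le e(Q)\le\liminf r^{-k}E+CR^{-2}.
\]
Let $R\to\infty$.
\end{proof}

\begin{rem}
The following questions are not settled here.
\begin{enumerate}[(i)]
\item Does Theorem \ref{thm:burgers}(ii) hold for $\alpha=\infty$? By the proof, only analytic forcings with two minimizing orbits tied to all orders remain.
\item In Theorem \ref{thm:deg}, what happens for $\alpha>\alpha_*$ when the leading constants are tied?
\item What is the behavior of $c_i(\ep)/\ep$ for a static class with general dynamics? Under (F), Theorem \ref{thm:local} reduces the question in \cite[Remark 4(iv)]{MNT} to this one.
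\end{enumerate}
\end{rem}

\appendix
\section{Some known results}\label{app}

\begin{thm}\label{thm:viscous}
In settings {\rm(A)} and {\rm(B)}, for small $\ep>0$ and $0<\lam\le1$, equation \eqref{eq:main} has a unique classical solution.
Equation \eqref{eq:ergodic} is solvable for exactly one constant $c(\ep)$, and $c(\ep)\to c(0)$.
The solutions have uniformly bounded gradients in $x$ and a common modulus of continuity.
The uniform limits of $z^\ep$, and of $\chi^\ep$ after normalization, are Lipschitz viscosity solutions of the cell problem.
\end{thm}

See \cite{LMT,WZ} for (A), and \cite{JKM,GSM} for (B).
In (A), one first changes $H$ for large $|p|$ so that it is uniformly convex and quadratic at infinity.
At a maximum point of $|Dw^\ep|$, Bernstein's argument gives $H(x,Dw^\ep)\le C_0+C\sqrt\ep\,(1+|Dw^\ep|^{3/2})$, where $C_0$ depends only on $H(\cdot,0)$.
So the change does not affect the solutions for small $\ep$.
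In (B), the maximum principle gives $w^\ep_{xx}\le C$, hence $|w^\ep_x|\le C$, and the equation then gives a modulus of continuity in $t$.
The positive adjoint eigenfunctions and invariant measures that we use are provided by the Krein--Rutman theorem; see \cite{Hess} for the time-periodic case.

Let $L$ be the Legendre transform of $H$, and recall that $c(0)=0$.
The Peierls barrier $h(\xi,\zeta)$ is the lower limit of the least action of curves from $\xi$ to $\zeta$, as their duration tends to infinity. In (B), the time coordinates of the endpoints are prescribed modulo $1$.
The Aubry set is $\cA=\{\xi:h(\xi,\xi)=0\}$. Its static classes are the equivalence classes of the relation $h(\xi,\zeta)+h(\zeta,\xi)=0$.
A subsolution is a Lipschitz function with $G_0[u]\le0$ almost everywhere.
A compactly supported probability measure on $M\times\R^n$ is closed if it annihilates $\phi_t+v\cdot D\phi$ for every smooth $\phi$.

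\begin{thm}\label{thm:wkam}
The following hold in both settings.
\begin{enumerate}[{\rm(a)}]
\item The barrier $h$ is Lipschitz and satisfies the triangle inequality. The difference $h(\xi,\zeta')-h(\xi,\zeta)$ is at most the action of any curve from $\zeta$ to $\zeta'$. Each $h(\xi,\cdot)$ is a solution. Every subsolution satisfies $u(\zeta)-u(\xi)\le h(\xi,\zeta)$, and every solution satisfies $u=\min_{\xi\in\cA}\{u(\xi)+h(\xi,\cdot)\}$.
\item There is a $C^1$ subsolution that is strict outside $\cA$. All subsolutions are differentiable on $\cA$, with the same differential.
\item The set $\cA$ lifts to a compact Lipschitz graph invariant under the Euler--Lagrange flow. Static classes are compact and invariant. Closed curves have nonnegative action, and those of zero action are projections of orbits in this graph.
\item For any of the Hamiltonians considered, $-c(0)$ is the minimum of $\int L$ over closed measures. The projections of the minimizers, called Mather measures, are the invariant probability measures on $\cA$.
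\item Under the hypotheses of Theorem \ref{thm:hyp}, $u_i$ is smooth near $\cA_i$, and the graph of $Du_i$ there is the local unstable manifold of the orbit.
\item If $H=|p|^2-V$ with $\min V=0$, then $\cA=\{V=0\}$ and $h(y,\cdot)=d(y,\cdot)$ for $y\in\cA$.
\end{enumerate}
\end{thm}

See \cite{Fathi,FS} for (A), and \cite{Mather,CISM,Massart} for (B). For (e), see \cite{AIPSM,Bernard} and \cite[Lemma 4]{ISM}.

\begin{thm}\label{thm:misc}
\begin{enumerate}[{\rm(a)}]
\item Let $V\in C^\infty(\T)$ be nonnegative with a single zero $x_0$, which is nondegenerate. The two lowest eigenvalues of $-\ep^2\partial_x^2+V$ differ by at least $c\ep$. The normalized ground state $\psi$, rescaled by $\sqrt\ep$ about $x_0$, converges in $L^2$ to a Gaussian \cite{Simon}. Consequently, adding a potential $f$ with $\|f\|_{L^\infty}=o(\ep)$ changes the lowest eigenvalue by $\int f\psi^2+O(\|f\|_{L^\infty}^2/\ep)$.
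\item A compact subanalytic set has finitely many components, and each is connected by Lipschitz curves. A continuous subanalytic function on $[0,1]$ either vanishes near $0$ or is asymptotic to $Cr^\beta$ as $r\to0$, for some $C\ne0$ and rational $\beta\ge0$ \cite{BM}.
\end{enumerate}
\end{thm}

\end{document}
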